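\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{amplification}[definition]{Amplification}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Osc}{\mathcal O}

\begin{document}

\title[Nonlinear wave equation with large data]{Nonlinear wave equation with large data,\\
nonlinear Riemann problem on the real line,\\
and global Veronese webs}
\author{Claude}
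\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
The equation $Aw_xw_{yz}+Bw_yw_{xz}+Cw_zw_{xy}=0$, $A+B+C=0$, describes
$3$-dimensional Veronese webs. Zakharevich expressed the germs of its
complex-analytic solutions through a nonlinear Riemann problem. We prove a global
version of his theorem in the real $C^\infty$ category, for webs of every
dimension. The Riemann problem is posed on the real line, and it is solvable for
all values of the independent variables.

It follows that the Cauchy problem has a unique global smooth non-degenerate
solution for data of any size. This holds on totally positive surfaces with no
condition at infinity, and on any spacelike plane for compactly supported
spacelike perturbations of linear data. In dimension $3$, the totally positive
planes are the only ones on which the condition at infinity can be dropped.
\end{abstract}

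\maketitle
\tableofcontents

\section{Introduction}

Smooth means $C^\infty$, up to the boundary if there is one. We write $D$ for the
closed upper half-plane together with $\infty$. The coordinate
$b=(\la-\I)/(\la+\I)$ identifies $D$ with the closed unit disk. Its interior is
$D^\circ$, and $\partial D=\R\cup\{\infty\}$. A function on $D$ is called
holomorphic if it is holomorphic in $D^\circ$.

Fix non-zero real numbers $A,B,C$ with $A+B+C=0$. Our subject is the nonlinear
wave equation
\begin{equation}\label{abc}
Aw_xw_{yz}+Bw_yw_{xz}+Cw_zw_{xy}=0
\end{equation}
of Zakharevich \cite{Z}, now also called the dispersionless Hirota equation. A
real function is \emph{non-degenerate} if each of its first partial derivatives
vanishes nowhere.

The main theorem of \cite{Z} (Theorem~0.7 there) expresses the non-degenerate
complex-analytic solutions of \eqref{abc}, near a point, through a nonlinear
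Riemann problem. We remove both the analyticity and the locality. The simplest
consequence is the following.

\begin{theorem}\label{simple}
Let $w^0$ be a smooth function on $\R^3$ such that $Aw^0_x$, $Bw^0_y$, $Cw^0_z$
are positive on the plane $x+y+z=0$. Then \eqref{abc} has exactly one smooth
non-degenerate solution on the whole of $\R^3$ which agrees with $w^0$ to first
order along this plane.
\end{theorem}

The data need not be small, decaying, or bounded.

The proof works for Veronese webs of any dimension $d\ge3$. Fix real numbers
$\la_1<\dots<\la_d$, and denote partial derivatives of $w(x_1,\dots,x_d)$ by
subscripts. Consider the system
\begin{equation}\label{H}
(\la_k-\la_l)w_jw_{kl}+(\la_l-\la_j)w_kw_{jl}+(\la_j-\la_k)w_lw_{jk}=0,
\qquad j<k<l.
\end{equation}
For $d=3$ this is \eqref{abc}. The system is invariant under substitutions
$x_j\mapsto\varphi_j(x_j)$, so for a non-degenerate solution we may assume that
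all $w_j>0$. For $\la\in D$ and $j<k$ put
\[
e_j(\la)=(\la+\I)^{1-d}\prod_{l\ne j}(\la-\la_l),\qquad
m_{jk}(\la)=(\la_k-\la_j)\prod_{l\ne j,k}\frac{|\la-\la_l|^2}{|\la+\I|^2}.
\]
These functions are smooth on $D$, and $e_j(\infty)=1$.

\begin{definition}
\emph{Cauchy data} on a surface $N\subset\R^d$ are smooth functions $w^0$ and
$p_1,\dots,p_d>0$ on $N$ with $dw^0=\sum p_j\,dx_j|_N$. A function $w$ \emph{has
these data} if $w=w^0$ and $w_j=p_j$ on $N$. The data are \emph{hyperbolic} if
for each $\la\in D$ the form $\sum_{j<k}m_{jk}(\la)p_jp_k\,dx_j\wedge dx_k|_N$
vanishes nowhere.

The surface $N$ is \emph{positive} if all the projections
$(x_j,x_k)\colon N\to\R^2$, $j<k$, are diffeomorphisms and induce the same
orientation of $N$.
\end{definition}

For $d=3$ hyperbolicity means that $N$ is spacelike (see Section~\ref{sharp}). On
a positive surface all Cauchy data are hyperbolic. An example of a positive
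surface is the plane $x_j=s+t\la_j$.

\begin{theorem}\label{cauchy}
Consider hyperbolic Cauchy data on $N\subset\R^d$. Assume one of the following:
\begin{enumerate}
\item[(a)] $N$ is positive;
\item[(b)] $N$ is the image of an embedding $\R^2\to\R^d$ which is affine outside
a compact set, and outside a compact set the data are those of an affine function.
\end{enumerate}
Then \eqref{H} has exactly one smooth non-degenerate solution on $\R^d$ with
these data.
\end{theorem}

The solution is given by a Riemann problem, which we now describe. For
$\la\in\partial D$ the numbers $e_j(\la)$ span a real line $L_\la\subset\C$. If
$b=\exp(\I\theta)$, this line is spanned by $\ell=\exp(\I(d-1)\theta/2)$.

\begin{definition}
A \emph{contour family} is a family of curves $\Gamma_\la=G_\la(L_\la)$,
$\la\in\partial D$. Here the $G_\la$ are diffeomorphisms of $\C$, jointly smooth
in $(\la,z)$, holomorphic outside a disk independent of $\la$, with
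$G_\la(z)=z+O(1/z)$. A \emph{solution of the Riemann problem} is a smooth
holomorphic function $f$ on $D$ with $f(\la)\in\Gamma_\la$ for all
$\la\in\partial D$.
\end{definition}

\begin{theorem}\label{riemann}
Consider a contour family together with diffeomorphisms
$\gamma_j\colon\R\to\Gamma_{\la_j}$ and $\chi\colon\Gamma_\infty\to\R$.
\begin{enumerate}
\item For every $x\in\R^d$ the Riemann problem has exactly one solution $f_x$
with $f_x(\la_j)=\gamma_j(x_j)$, $j=1,\dots,d$. It depends smoothly on $x$, and
\begin{equation}\label{formula}
w(x)=\chi(f_x(\infty))
\end{equation}
is a smooth non-degenerate solution of \eqref{H} on $\R^d$.
\item Conversely, let $w$ be a smooth non-degenerate solution of \eqref{H} on a
product of open intervals, for instance on $\R^d$. On any given compact subset,
$w$ has the form \eqref{formula} for suitable $\Gamma$, $\gamma_j$, $\chi$.
\end{enumerate}
\end{theorem}

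The curve $\Gamma_\la$ is obtained by conformal welding from the holonomy of a
real ODE on the Cauchy surface (Amplification~\ref{weld}). So gluing data on the
real axis alone determine the solution. This possibility is raised in the closing
remark of \cite[Section~14]{Z}.

One may ask whether hyperbolicity alone is enough in Theorem~\ref{cauchy}. It is
not, and for planes in $\R^3$ the hypothesis (a) is optimal.

\begin{theorem}\label{optimal}
Let $d=3$, and let $N$ be a plane which carries some hyperbolic data but is not
positive.
\begin{enumerate}
\item If $N$ is parallel to a coordinate axis, then some hyperbolic data on $N$
belong to infinitely many smooth non-degenerate solutions on $\R^3$.
\item Otherwise, some hyperbolic data on $N$ belong to no such solution.
\end{enumerate}
\end{theorem}

\begin{remark}
The local geometry of \eqref{abc} and \eqref{H} is developed in
\cite{Z,DK,KP,P}, and Turiel \cite{T} classified germs of $C^\infty$ Veronese webs.
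Majda conjectured that linearly degenerate systems do not form shocks from smooth
data; see \cite[Section~3]{FKK} and \cite[Section~4]{FM} for the context of
integrable equations. For \eqref{abc}, Theorem~\ref{cauchy} excludes singularities
of every kind.

The closest global result known to us concerns the Pavlov equation, a confluent
relative of \eqref{abc} whose Cauchy problem is posed on a characteristic plane.
Grinevich, Santini and Wu \cite{GSW} justified the inverse scattering scheme of
Manakov and Santini \cite{MS}, and obtained global solutions for small compactly
supported data. For large data, Wu \cite{W} obtained solutions for a short time.
We do not treat the Pavlov equation here.
\end{remark}

\begin{remark}
Several ideas below are borrowed. The passage between webs and families of
sections is that of \cite{Z}. Holomorphic disks as real twistor lines, and the
blowing down of real leaves, come from LeBrun and Mason \cite{LM1,LM2}; see also
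\cite{BMP}. The Beltrami equation for non-real $\la$, and welding as its limit for
real $\la$, appear in \cite{GSW}. Section~\ref{inverse} uses the continuity method
for nonlinear Riemann--Hilbert problems, in the tradition of \cite{Sh,F,We}. The
example in Theorem~\ref{optimal}(2) rests on Wa\.zewski's observation \cite{Wa}
that a planar ODE may have no global first integral.
\end{remark}

{\bf Plan.} Section~\ref{webs} contains the linear algebra of the web.
Section~\ref{leaves} describes the leaves of a web defined on all of $\R^d$.
Section~\ref{inverse} solves the Riemann problem. Section~\ref{direct} constructs
a contour family from Cauchy data; the main difficulty there is smoothness up to
the real axis. Section~\ref{final} completes the proofs of
Theorems~\ref{simple}, \ref{cauchy} and~\ref{riemann}. Theorem~\ref{optimal} is
proved in Section~\ref{sharp}.

\section{Webs and oscillating vectors}\label{webs}

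The function $\ep=\im\la/|\la+\I|^2=(1-|b|^2)/4$ is positive in $D^\circ$ and
vanishes to first order on $\partial D$. Given real $1$-forms
$\alpha_1,\dots,\alpha_d$, put
\[
\alpha^\la=\sum_je_j(\la)\alpha_j,\qquad
\Omega^\la=\sum_{j<k}m_{jk}(\la)\,\alpha_j\wedge\alpha_k .
\]
Since $(\la-\la_k)(\bar\la-\la_j)-(\la-\la_j)(\bar\la-\la_k)
=(\la-\bar\la)(\la_k-\la_j)$, we have
\begin{equation}\label{Om}
\alpha^\la\wedge\overline{\alpha^\la}=2\I\ep\,\Omega^\la .
\end{equation}
For each $\la\in D$ the numbers $m_{jk}(\la)$ are non-negative and not all zero.

When $\alpha_j=w_j\,dx_j$ we write $\omega^\la$ for $\alpha^\la$. Thus
$\omega^\infty=dw$, and $\omega^{\la_j}$ is a multiple of $dx_j$. The next lemma is
well known \cite{Z,P}.

\begin{lemma}\label{frob}
If $w$ satisfies \eqref{H}, then $\omega^\la\wedge d\omega^\la=0$ for all
$\la\in D$. If this identity holds for one $\la\in D^\circ$, then $w$ satisfies
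\eqref{H}.
\end{lemma}

\begin{proof}
For $\la\in D^\circ$ the form $\omega^\la$ is a non-zero constant multiple of
$\omega=\sum w_j\,dx_j/(\la-\la_j)$. The coefficient of
$dx_j\wedge dx_k\wedge dx_l$ in $\omega\wedge d\omega$ is the left side of
\eqref{H} divided by $-(\la-\la_j)(\la-\la_k)(\la-\la_l)$. The case
$\la\in\partial D$ follows by continuity.
\end{proof}

\begin{definition}
A vector $v\in\R^d$ \emph{oscillates} if for some $j<k<l$ the numbers
$v_j,-v_k,v_l$ are all $\ge0$ or all $\le0$. The oscillating vectors form a closed
cone $\Osc$.
\end{definition}

The following is an elementary fact from the theory of total positivity.

\begin{lemma}\label{osc}
A vector $v\ne0$ lies in a positive linear plane if and only if $v\notin\Osc$.
\end{lemma}

\begin{proof}
On a positive plane, $dx_k$ is a combination of $dx_j$ and $dx_l$ with positive
coefficients whenever $j<k<l$. So an oscillating vector of this plane has
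$v_j=v_l=0$, and is zero.

Let $v\notin\Osc$. Then the entries of $v$, or of $-v$, consist of negative
numbers, then at most one zero, then positive numbers (any of these groups may be
empty). Hence $\pm v_j=u_jt_j$ with $u_j>0$ and $t_1<\dots<t_d$. The plane spanned
by $u$ and $v$ is positive.
\end{proof}

\section{Leaves of a global web}\label{leaves}

In this section $w$ is a smooth solution of \eqref{H} on $\R^d$ with all $w_j>0$,
and $\Omega^\la$ is formed from $\alpha_j=w_j\,dx_j$. This form is non-degenerate
on every positive plane. By \eqref{Om} and continuity its rank is at most $2$.
Therefore $E_\la=\ker\Omega^\la$ is a distribution of codimension $2$ which depends
smoothly on $\la\in D$, and $\omega^\la$ vanishes on it. By Lemma~\ref{osc}, all
vectors of $E_\la$ oscillate.

\begin{proposition}\label{retract}
Let $N_0$ be a positive affine plane. There are retractions
$\rho_\la\colon\R^d\to N_0$, jointly smooth on $D\times\R^d$, with the following
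properties.
\begin{enumerate}
\item $\rho_\la^*\omega^\la$ is a nowhere zero multiple of $\omega^\la$.
\item $\rho_\la$ is a submersion, and its fibers are the leaves of $E_\la$. Two
points of one leaf differ by an oscillating vector.
\item If $q\colon D^\circ\to\R^d$ is smooth, and $\rho_\la(q(\la))=\rho_\la(x)$ for
a fixed $x$ and all $\la$, then $\omega^\la(\partial q/\partial\bar\la)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Translate so that $0\in N_0$, and choose a complement $V$ of $N_0$. For $v\in V$
let $T_\la(x)v$ be the unique vector of $E_\la(x)$ in $v+N_0$. The cone $\Osc$ is
closed and meets $N_0$ only at $0$. Hence $|T_\la(x)v|\le C|v|$, with $C$
independent of $\la$ and $x$. For $x\in v+N_0$ we can therefore solve
\[
\dot H_s=-T_\la(H_s)v,\qquad H_0=x,\qquad 0\le s\le1 .
\]
Put $\rho_\la(x)=H_1\in N_0$. This is a smooth retraction.

By Lemma~\ref{frob}, $d\omega^\la=\phi\wedge\omega^\la$. Here one can take
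$\phi=-\iota_Zd\omega^\la$, where $Z$ is any smooth complex vector field with
$\omega^\la(Z)=1$. Since $\omega^\la(\dot H_s)=0$, Cartan's formula gives
$\partial_sH_s^*\omega^\la=\phi(\dot H_s)H_s^*\omega^\la$. Thus
$\rho_\la^*\omega^\la=h\,\omega^\la$ with $h=\exp\int_0^1\phi(\dot H_s)\,ds$, which
is (1).

By \eqref{Om} and continuity, $\rho_\la^*\Omega^\la=|h|^2\Omega^\la$ for all
$\la\in D$. So $\rho_\la$ is a submersion with $\ker d\rho_\la=E_\la$. Its fibers
are connected by the paths $H_s$, so they are the leaves of $E_\la$. In particular,
a leaf meets $N_0$ exactly once. The leaves do not depend on $N_0$, so a leaf meets
\emph{every} positive affine plane exactly once. Lemma~\ref{osc} now gives (2).

Finally, regard $\omega^\la$ as a form $\omega$ on $D^\circ\times\R^d$. It is
holomorphic in $\la$, so $d\omega\equiv\phi\wedge\omega$ modulo $d\la$. The same
computation shows that the map $(\la,x)\mapsto(\la,\rho_\la(x))$ pulls $\omega$
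back to $h\omega$ modulo $d\la$. Compose this map with $\la\mapsto(\la,q(\la))$ and
with $\la\mapsto(\la,x)$. The two compositions coincide, and the second inner map
pulls $\omega$ back to $0$. So the first pulls $\omega$ back to a multiple of
$d\la$. This is (3).
\end{proof}

On a plane with coordinates $(s,u)$, a form $du-F\,ds$ with $F$ bounded has a first
integral without critical points: the value of $u$ at which the leaf crosses
$s=0$. This makes the B\"acklund transformation of \cite[Theorem~0.3]{Z} global.

\begin{corollary}\label{backlund}
For each real $\la_*\notin\{\la_1,\dots,\la_d\}$ there is a smooth function $v$ on
$\R^d$ whose differential is a nowhere zero multiple of
$\sum w_j\,dx_j/(\la_*-\la_j)$.
\end{corollary}

\begin{proof}
Let $N_0$ be the positive plane $x_j=s+u(\la_*-\la_j)$. On $N_0$ the form equals
$\sum w_j\,du+\sum w_j(\la_*-\la_j)^{-1}ds$, which is a multiple of $du-F\,ds$ with
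$F$ bounded. Compose its first integral with $\rho_{\la_*}$.
\end{proof}

\section{Nonlinear Riemann problem}\label{inverse}

We use the Beurling transform $S$, which sends $\bar\partial u$ to $\partial u$ for
compactly supported $u$. It is an isometry of $L^2(\C)$, and its norm in $L^q$
tends to $1$ as $q\to2$. We also use the following standard result; see \cite{AB}
and \cite[Chapter~5]{AIM}.

\begin{lemma}\label{beltrami}
Let $\mu_\tau(z)$ be smooth in $(\tau,z)$, with $|\mu_\tau|<1$ and with support in
a fixed disk. The parameter $\tau$ may range over a manifold with boundary. Then
$\bar\partial g=\mu_\tau\partial g$ has a unique smooth solution
$g_\tau=z+O(1/z)$, the \emph{principal solution}. It is an orientation-preserving
diffeomorphism of $\C$, jointly smooth in $(\tau,z)$.
\end{lemma}

The joint smoothness is seen from the formula
$\bar\partial g_\tau=(1-\mu_\tau S)^{-1}\mu_\tau$. Indeed, $1-\mu_\tau S$ is
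invertible on $L^2$, hence (by difference quotients) on each Sobolev space $H^k$,
and it depends smoothly on $\tau$.

Let $\mathcal P$ be the real span of $e_1,\dots,e_d$. Evaluation at the points
$\la_j$ is an isomorphism $\mathcal P\to\prod_jL_{\la_j}$.

\begin{lemma}\label{linear}
A continuous holomorphic function on $D$ with boundary values in $L_\la$ belongs to
$\mathcal P$. For $k\ge0$ and $0<\sigma<1$, every $C^{k,\sigma}$ section $\varphi$
of the bundle $\C/L_\la$ over $\partial D$ is the class of a holomorphic function
$F$ with $\|F\|_{C^{k,\sigma}(D)}\le C\|\varphi\|_{C^{k,\sigma}}$.
\end{lemma}

\begin{proof}
If $F$ has boundary values in $L_\la$, then $(\la+\I)^{d-1}F$ is real on $\R$. By
reflection it is a real polynomial of degree at most $d-1$, so $F\in\mathcal P$.

For the second claim, identify the class of $F$ with $\im(F/\ell)$. Expand
$\varphi=\sum\varphi_n\exp(\I n\theta)$, where $n\in\mathbb Z+(d-1)/2$, and take
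$F=\I\ell\,(\varphi_0+2\sum_{n>0}\varphi_n\exp(\I n\theta))$, omitting $\varphi_0$
if $d$ is even. The estimate is Privalov's theorem on conjugate functions.
\end{proof}

Fix a contour family, and let $\mu_\la$ be the Beltrami coefficient of $G_\la$. Let
$G^\tau_\la$ be the principal solution for $\tau\mu_\la$, $0\le\tau\le1$. We obtain
contour families $\Gamma^\tau$ with $\Gamma^0=L$ and $\Gamma^1=\Gamma$. By the
Cauchy formula, $G^\tau_\la(z)-z$ and each of its derivatives are $O(1/|z|)$,
uniformly in $\tau$ and $\la$. All estimates below are uniform in $\tau$, which we
often omit.

The angle from $L_\la$ to $DG_\la(z)L_\la$ is small for large $z$. So it has a
smooth real-valued branch on $\partial D\times\C$. Let $f\in C^{k,\sigma}(D)$
satisfy $f(\la)\in\Gamma_\la$ on $\partial D$. Evaluate this angle at
$z=G_\la^{-1}f(\la)$, and let $u$ be a holomorphic function whose imaginary part on
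$\partial D$ is the result. With $h=\exp u$ we get
\begin{equation}\label{tangent}
T_{f(\la)}\Gamma_\la=h(\la)L_\la,\qquad\la\in\partial D .
\end{equation}
If we normalize $\re u(\I)=0$, the $C^{k,\sigma}$ norms of $h$ and $1/h$ are bounded
in terms of that of $f$.

\begin{proposition}\label{apriori}
Let $f\in C^{1,1/2}(D)$ be holomorphic, with $f(\la)\in\Gamma^\tau_\la$ on
$\partial D$. Then $f$ is smooth, and each of its $C^k$ norms is bounded in terms
of $\max_j|f(\la_j)|$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that for some $0<\sigma\le1/2$,
\begin{equation}\label{holder}
\|f\|_{C^{0,\sigma}}\le C(1+\sup|f|).
\end{equation}
In the interior this follows from the Cauchy formula. Near a boundary point use a
fractional-linear coordinate $s+\I t$, $t\ge0$. Put
$K_s=\ell(s)^{-1}G_s^{-1}$ and $g(s+\I t)=K_s(f(s+\I t))$. The maps $K_s$ preserve
orientation and are uniformly bi-Lipschitz, and $|\partial_sK_s(z)|\le C(1+|z|)$.
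Since $f$ is holomorphic,
\[
|\bar\partial g|\le k_0|\partial g|+C(1+\sup|f|)
\]
with a fixed $k_0<1$. The function $g$ is real for $t=0$, so it extends by
reflection to a Lipschitz function satisfying the same inequality. The product
$g_1$ of $g$ and a cut-off function satisfies it too, with a larger $C$. Choose
$2<q\le4$ with $k_0\|S\|_{L^q}<1$. From $\partial g_1=S\bar\partial g_1$ we get
$\|\nabla g_1\|_{L^q}\le C(1+\sup|f|)$. Morrey's inequality gives \eqref{holder}
with $\sigma=1-2/q$.

\emph{Step 2.} Suppose that solutions $f_n$ are bounded at the points $\la_j$ while
$\sup|f_n|\to\infty$. By \eqref{holder}, a subsequence of $f_n/\sup|f_n|$ converges
uniformly to a non-zero holomorphic function. The curves $\Gamma^\tau_\la$ stay at
a bounded distance from $L_\la$, so the limit belongs to $\mathcal P$. It vanishes
at all the $\la_j$, a contradiction. Thus $f$ is bounded in $C^{0,\sigma}$.

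\emph{Step 3.} Suppose that $f$ is bounded in $C^{k,\sigma}$. The holomorphic
function $\dot f=\I b\,df/db$ equals $\partial f/\partial\theta$ on $\partial D$.
Differentiating the boundary condition gives
$\dot f-Y(\la,f)\in T_{f(\la)}\Gamma_\la$, where $Y$ is a fixed smooth function. By
\eqref{tangent}, the class of $\dot f/h$ in $\C/L_\la$ is bounded in
$C^{k,\sigma}$. By Lemma~\ref{linear}, $\dot f/h=F+P$, where $F$ is bounded in
$C^{k,\sigma}$ and $P\in\mathcal P$. On the disk $|b|\le1/2$ the function $\dot f$
is bounded by the Cauchy formula, hence so is $P$. As $\mathcal P$ has finite
dimension, $P$ is bounded in every norm. Thus $f$ belongs to $C^{k+1,\sigma}$ and
is bounded there. Induction on $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riemann}(1)]
Consider the Banach space of holomorphic functions $f\in C^{k,1/2}(D)$, $k\ge1$.
Assign to $(\tau,f)$ two objects: the section $(G^\tau_\la)^{-1}f(\la)$ of
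$\C/L_\la$, and the point $y\in\prod_jL_{\la_j}$ formed by the orthogonal
projections of $(G^\tau_{\la_j})^{-1}f(\la_j)$. This is a smooth map of Banach
spaces. The solutions are the pairs for which the section vanishes. At a solution,
write variations of $f$ as $hF$, with $h$ as in \eqref{tangent}.
Lemma~\ref{linear} shows that the derivative of our map with respect to $f$ is
bijective.

By the implicit function theorem, $(\tau,f)\mapsto(\tau,y)$ is a local
homeomorphism from the set of solutions to $[0,1]\times\prod_jL_{\la_j}$. By
Proposition~\ref{apriori} it is proper. So it is a covering. Over $\tau=0$ the
solutions form the space $\mathcal P$, so the covering has one sheet. Taking
$\tau=1$ gives the existence and uniqueness of $f_x$. Since $k$ is arbitrary,
$f_x(\la)$ is smooth in $(x,\la)$.

The function $\partial f_x/\partial x_j$ is holomorphic and tangent to $\Gamma_\la$
on the boundary, so it belongs to $h\mathcal P$. It vanishes at $\la_k$ for
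$k\ne j$, and does not vanish at $\la_j$. Hence it equals $a_jhe_j$ with real
$a_j\ne0$. Evaluating at $\infty$, we see that $(w_1,\dots,w_d)$ is a non-zero
multiple of $(a_1,\dots,a_d)$. So $w$ is non-degenerate, and
\begin{equation}\label{df}
d_xf_x(\la)\ \text{ is a nowhere zero multiple of }\ \omega^\la .
\end{equation}
Thus $\omega^\la\wedge d\omega^\la=0$, and Lemma~\ref{frob} applies.
\end{proof}

\section{Twistor transform of Cauchy data}\label{direct}

\begin{definition}
\emph{Plane data} are smooth real $1$-forms $\alpha_1,\dots,\alpha_d$ on $\R^2$,
with constant coefficients outside a compact set, such that $\Omega^\la$ vanishes
nowhere for every $\la\in D$.
\end{definition}

For plane data $\alpha^\la$ has no zeros. In $D^\circ$ this is clear from
\eqref{Om}. A zero at a point of $\partial D$ would make the left side of
\eqref{Om} $O(\ep^2)$ along a radius. For $\la\in\partial D$ the form $\alpha^\la$
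takes values in $L_\la$, so it defines a foliation of $\R^2$.

\begin{theorem}\label{twistor}
For any plane data there are a contour family $\Gamma$ and a smooth function
$\psi_\la(q)$ on $D\times\R^2$ with the following properties.
\begin{enumerate}
\item $\psi$ is holomorphic in $\la$, and $d\psi_\la$ is a nowhere zero multiple of
$\alpha^\la$.
\item For $\la\in D^\circ$, $\psi_\la$ is a diffeomorphism $\R^2\to\C$. For
$\la\in\partial D$, it is a submersion onto $\Gamma_\la$ whose fibers are the
leaves of $\alpha^\la$.
\item For every smooth family $f_x$ of solutions of the Riemann problem there is a
unique smooth map $\nu(\la,x)\in\R^2$, $\la\in D$, with
$\psi_\la(\nu(\la,x))=f_x(\la)$.
\end{enumerate}
\end{theorem}

We first provide the real leaves with a time function.

\begin{lemma}\label{time}
Let $X$ be a nowhere zero vector field on the $(\xi,\eta)$-plane, equal to
$\partial_\eta$ outside a compact set. There are global coordinates $(\xi',\eta')$,
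equal to $(\xi,\eta)$ outside a compact set, with $X\eta'>0$. For a smooth compact
family of fields they can be chosen smoothly in the parameter. The construction
commutes with the simultaneous change of sign of $\xi,\eta,X,\xi',\eta'$.
\end{lemma}

\begin{proof}
Let $X=\partial_\eta$ outside the square $|\xi|,|\eta|<R$. No half-trajectory is
bounded. Otherwise the Poincar\'e--Bendixson theorem would give a closed orbit, and
$X$ would vanish inside it. So every trajectory begins and ends with a vertical
ray. Hence there are global coordinates $(t_\pm,s_\pm)$ with $Xt_\pm=0$ and
$Xs_\pm=1$, which equal $(\xi,\eta)$ for $\pm\eta\ge R$ and for $|\xi|\ge R$. The
function $t_+$ is an increasing diffeomorphic function of $t_-$.

Put $t=(t_++t_-)/2$ and $s=(s_++s_-)/2$. These are global coordinates in which
$X=\partial_s$. Moreover $t_\pm=t\pm u(t)$ and $s_\pm=s\pm v(t)$, where $u,v$ have
compact support and $|u'|<1$. Choose a smooth odd function $\kappa$ with
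$|\kappa|\le1$ and $\kappa=1$ on $[1,\infty)$. Put
\[
\xi'=t+\kappa(s/T)u(t),\qquad\eta'=s+\kappa(s/T)v(t).
\]
For large $T$ we have $X\eta'=1+O(1/T)>0$, and the Jacobian with respect to $(t,s)$
is $1+\kappa u'+O(1/T)>0$. Outside a compact set $(\xi',\eta')=(\xi,\eta)$. So this
local diffeomorphism is proper, and hence is a diffeomorphism. One $T$ serves a
compact family. The change of sign replaces $(t_\pm,s_\pm)$ by $(-t_\mp,-s_\mp)$,
and the last claim holds because $\kappa$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twistor}]
Let $\zeta_\la$ be the linear function on $\R^2$ with $d\zeta_\la=\alpha^\la$ near
infinity.

\emph{Step 1: non-real $\la$.} For $\la\in D^\circ$, $\zeta_\la$ is a complex
coordinate on $\R^2$. Since $\Omega^\la$ has constant sign, $\alpha^\la$ is a
multiple of $d\zeta_\la+\mu\,d\bar\zeta_\la$, where $\mu$ has compact support and
$|\mu|<1$. Let $\psi_\la$ be the principal solution, composed with $\zeta_\la$.

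Differentiating $d\psi_\la\wedge\alpha^\la=0$ in $\bar\la$ shows that
$\partial\psi_\la/\partial\bar\la$ is an entire function of $\psi_\la$. Near
infinity $\psi_\la=\zeta_\la+\sum_{n\ge1}a_n(\la)\zeta_\la^{-n}$, and $\zeta_\la$ is
holomorphic in $\la$. So this entire function tends to $0$, and vanishes by
Liouville's theorem. It remains to study $\psi$ in a thin collar of $\partial D$.

\emph{Step 2: coordinates.} In the collar put $\ell=\exp(\I(d-1)\theta/2)$, where
$\theta=\arg b$. This is defined up to sign, so we work on the double cover of the
collar. Every step below commutes with the simultaneous change of sign of $\ell$
and of the coordinates $\xi,\eta,z$. Hence $\psi$ and $G$, defined in Step~5, are
single-valued.

Write $\zeta_\la/\ell=\xi+\I\ep\eta$. The left side is real for $\ep=0$, so
$\xi,\eta$ are real linear functions which depend smoothly on $\la$. By \eqref{Om}
they are independent, also for $\ep=0$. For $\la\in\partial D$ write
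$\alpha^\la/\ell=a_1d\xi+a_2d\eta$, and apply Lemma~\ref{time} to
$X=a_1\partial_\eta-a_2\partial_\xi$. Use the same change of coordinates for all
$\la$ in the collar with the same $\theta$, and call the new coordinates
$(\xi,\eta)$ again. If the collar is thin, then $\alpha^\la(\partial_\xi)\ne0$. So
$\alpha^\la$ is a nowhere zero multiple of
\[
d\xi-c(\xi,\eta,\la)\,d\eta .
\]
Outside a compact set $c=-\I\ep$. By \eqref{Om}, $\im c=-\ep\varkappa$ with
$\varkappa$ smooth and nowhere zero. Since $\varkappa=1$ near infinity, $\varkappa$
is bounded below by a positive constant.

\emph{Step 3: blowing down.} Extend $c$ to complex values $z=\xi+\I y$ of its first
argument by Borel's series
\[
\tilde c(z,\eta,\la)=-\I\ep+\sum_{n\ge0}\frac{(\I y)^n}{n!}\,
\partial_\xi^n(c+\I\ep)\,\varphi(y/\delta_n).
\]
Here $\varphi$ is an even cut-off function equal to $1$ near $0$, and
$\delta_n\to0$ fast enough. Then $\tilde c$ is smooth, and $\bar\partial\tilde c$
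vanishes to infinite order at $y=0$. Choose $R$ so that $\tilde c=-\I\ep$ when
$|z|\ge R$ or $|\eta|\ge R$, and so that the change of coordinates of Step~2 is the
identity when $|\xi|\ge R$ or $|\eta|\ge R$.

Let $\Phi_\eta\colon\C\to\C$ be the flow of $dz/d\eta=\tilde c(z,\eta,\la)$, with
$\Phi_0=\mathrm{id}$. Define
\[
\beta_\la(\xi,\eta)=\Phi_\eta^{-1}(\xi).
\]
This is smooth up to $\ep=0$. For $\ep=0$ the flow preserves the real axis, and its
real trajectories are the leaves of $\alpha^\la$. So $\beta_\la$ is then a
submersion onto $\R$ whose fibers are these leaves.

Let $\ep>0$. On the real axis $\im\tilde c=-\ep\varkappa<0$, and $\tilde c=-\I\ep$
for $|\eta|\ge R$. So the trajectory with initial point $z$ crosses the real axis
exactly once, transversally, at a time $\eta_\la(z)$. Thus $\beta_\la$ is a
diffeomorphism $\R^2\to\C$. For $|z|$ larger than a constant independent of $\la$,
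the trajectory is $z-\I\ep\eta$. It follows that $\beta_\la=\zeta_\la/\ell$ near
infinity. Differentiating $\Phi_\eta(\beta_\la)=\xi$ gives
\begin{equation}\label{push}
d\xi-c\,d\eta=\partial\Phi_\eta(\beta_\la)\,
\bigl(d\beta_\la+\mu_\la(\beta_\la)\,d\bar\beta_\la\bigr),
\end{equation}
where
\[
\mu_\la(z)=M(z,\eta_\la(z),\la),\qquad
M(z,\eta,\la)=\bar\partial\Phi_\eta(z)/\partial\Phi_\eta(z).
\]
The function $M$ is smooth up to $\ep=0$ and vanishes for large $|z|$. It does not
depend on $\eta$ for $\eta\ge R$, nor for $\eta\le-R$. The flow preserves
orientation, so by compactness $\sup|M|<1$.

\emph{Step 4: $\mu_\la(z)$ is smooth up to $\ep=0$.} It suffices to consider bounded
$z$. Put $y=\im z$. For $|\eta|\le R+1$ the functions $\im\Phi_\eta^{\pm1}(z)$
vanish when $y=\ep=0$, so they are $O(|y|+\ep)$. We have
\[
\partial_\eta(\bar\partial\Phi_\eta)
=(\partial\tilde c)\,\bar\partial\Phi_\eta
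+(\bar\partial\tilde c)\,\overline{\partial\Phi_\eta},
\qquad\bar\partial\Phi_0=0 .
\]
Here $\bar\partial\tilde c$ is evaluated at $\Phi_\eta(z)$, so it is
$O((|y|+\ep)^n)$ for every $n$. By Gronwall's inequality the same holds for
$\bar\partial\Phi_\eta$. Thus $M$ vanishes to infinite order on the set $y=\ep=0$.

Let $\ep>0$. Where $|\eta_\la(z)|>R$, the function $\mu_\la(z)$ locally equals
$M(z,\pm R,\la)$. Where $|\eta_\la(z)|\le R+1$, we have $|y|\le C\ep$, because $z$
is the preimage of a real point. There we differentiate the equation
$\im\Phi_\eta(z)=0$, whose $\eta$-derivative is $-\ep\varkappa$. This shows that
each derivative of $\eta_\la(z)$ is bounded by a power of $1/\ep$. In both regions,
therefore, every derivative of $\mu$ in $(z,\la)$ is $O((|y|+\ep)^n)$ for every
$n$. Moreover,
\begin{equation}\label{sides}
\mu_\la(z)=M(z,\pm R,\la)\qquad\text{for }\pm y>C\ep .
\end{equation}
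So $\mu$ and all its derivatives extend continuously to $\ep=0$, as claimed.

\emph{Step 5: the contours.} Let $g_\la$ be the principal solution for $\mu_\la$. By
Step~4 and Lemma~\ref{beltrami}, the function $\ell\,g_\la\circ\beta_\la$ is smooth
up to $\ep=0$. For $\ep>0$ it equals $\psi_\la$, by \eqref{push} and the uniqueness
of principal solutions. So it extends $\psi$ smoothly to $D\times\R^2$, and
\[
d\psi_\la=\ell\,\frac{\partial g_\la(\beta_\la)}{\partial\Phi_\eta(\beta_\la)}\,
(d\xi-c\,d\eta)
\]
holds up to $\ep=0$. For $\la\in\partial D$ put $G_\la(z)=\ell\,g_\la(z/\ell)$. This
defines a contour family, and (1) and (2) follow.

\emph{Step 6: proof of (3).} For $\la\in D^\circ$ we must take
$\nu=\psi_\la^{-1}f_x(\la)$, which also gives uniqueness. In the collar, the smooth
function $z_0=g_\la^{-1}(f_x(\la)/\ell)$ is real for $\ep=0$. Hence
$J=\ep^{-1}\im\Phi_\eta(z_0)$ is a smooth function of $(\eta,\la,x)$ up to $\ep=0$.
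Write $\im\tilde c=-\ep\varkappa(\xi,\eta,\la)+yr$ with $r$ smooth. Then
$\partial_\eta J=-\varkappa+rJ$, and $\partial_\eta J=-1$ for $|\eta|\ge R$. So $J$
has exactly one zero $\eta$, and this zero is simple and smooth in $(\la,x)$. The
point $\nu=(\Phi_\eta(z_0),\eta)$ satisfies $\beta_\la(\nu)=z_0$, as required.
\end{proof}

\begin{amplification}\label{weld}
Let $\la\in\partial D$, and let $t_\pm$ be the limiting values of $\zeta_\la/\ell$
at the two ends of a leaf of $\alpha^\la$, as in Lemma~\ref{time}. There are
conformal maps $g_\pm=z+O(1/z)$ of the upper and lower half-planes onto the two
sides of $\ell^{-1}\Gamma_\la$, smooth up to $\R$, such that $g_+(t_+)=g_-(t_-)$ for
every leaf. Consequently the holonomy $t_-\mapsto t_+$ determines $\Gamma_\la$.
\end{amplification}

\begin{proof}
By \eqref{sides}, the map $g_\pm=g_\la\circ\Phi_{\pm R}^{-1}$ is holomorphic for
$\pm y>0$. Also $t_\pm=\Phi_{\pm R}(\beta_\la)$. Two pairs $g_\pm$ with the same
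holonomy differ by a homeomorphism of $\C$ which is holomorphic off a smooth curve
and equals $z+O(1/z)$. By Morera's theorem it is the identity.
\end{proof}

\section{The Cauchy problem}\label{final}

Consider hyperbolic Cauchy data on a surface $N\subset\R^d$, and identify $N$ with
$\R^2$.

\begin{definition}
A \emph{model} of the data over an open set $Q\subset N$ consists of plane data
$\alpha_j$, with $\Gamma$ and $\psi$ as in Theorem~\ref{twistor}, and of
diffeomorphisms $\gamma_j\colon\R\to\Gamma_{\la_j}$ and
$\chi\colon\Gamma_\infty\to\R$, such that on $Q$
\[
\alpha_j=p_j\,dx_j,\qquad\psi_{\la_j}=\gamma_j\circ x_j,\qquad
\chi\circ\psi_\infty=w^0 .
\]
\end{definition}

Given a model, Theorem~\ref{riemann}(1) provides the functions $f_x$ and the
solution $W(x)=\chi(f_x(\infty))$ on $\R^d$. Theorem~\ref{twistor}(3) provides the
map $\nu\colon D\times\R^d\to N$.

\begin{proposition}\label{compare}
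Consider a model over a non-empty set $Q$.
\begin{enumerate}
\item $W$ has the given data on $Q$, and all $W_j>0$.
\item Let $w$ be any smooth non-degenerate solution on $\R^d$ with the given data on
$Q$. Let $U\subset\R^d$ be a connected set which meets $Q$, with
$\nu(D\times U)\subset Q$. Then $w=W$ on $U$, and $x-\nu(\la,x)\in\Osc$ for all
$x\in U$ and $\la\in D$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $q\in Q$, the function $\la\mapsto\psi_\la(q)$ solves the Riemann problem and
has the values $\gamma_j(x_j(q))$ at the points $\la_j$. So it is $f_q$. Hence
$\nu(\la,q)=q$ and $W(q)=w^0(q)$.

Form $\omega^\la$ from $W$. By \eqref{df} and Theorem~\ref{twistor}(1), at $q$ we
have $\omega^\la|_N=k(\la)\alpha^\la$. The function $k$ is continuous and
holomorphic on $D$, and real on $\partial D$, so it is constant. Since $dW=dw^0$ on
$Q$, we have $k(\infty)=1$. Putting $\la=\la_j$ gives $W_j(q)=p_j(q)$, because
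$\alpha^{\la_j}\ne0$. As $W$ is non-degenerate, $W_j>0$ everywhere. This proves (1).

For (2), let $\rho_\la$ be the retractions of Proposition~\ref{retract} for $w$ and
some positive plane. Let $U'$ be the set of those $x\in U$ for which
\[
\rho_\la(\nu(\la,x))=\rho_\la(x)\qquad\text{for all }\la\in D.
\]
It is closed in $U$ and contains $U\cap Q$. We show that it is open in $U$.

By hyperbolicity, $\rho_\la|_Q$ is a local diffeomorphism for every $\la\in D$. Let
$x\in U'$ and let $x'$ be close to $x$. By the implicit function theorem and the
compactness of $D$, there is a smooth map $q\colon D\to Q$ with
$\rho_\la(q(\la))=\rho_\la(x')$. Put $F(\la)=\psi_\la(q(\la))$. By
Proposition~\ref{retract}(3), $\alpha^\la(\partial q/\partial\bar\la)=0$. So $F$ is
holomorphic by Theorem~\ref{twistor}(1), and it solves the Riemann problem. The
function $x_j$ is constant on the leaves of $E_{\la_j}$, so
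$F(\la_j)=\gamma_j(x'_j)$. By uniqueness $F=f_{x'}$, and so $q(\la)=\nu(\la,x')$.
Thus $U'$ is open, and $U'=U$.

So $x$ and $\nu(\la,x)$ lie on one leaf of $E_\la$, and their difference
oscillates. Finally, $w$ is constant on the leaves of $E_\infty$. Therefore
$w(x)=w^0(\nu(\infty,x))=\chi(f_x(\infty))=W(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cauchy} in case (b)]
The forms $\alpha_j=p_j\,dx_j|_N$ are plane data. The function $x_j|_N$ has no
critical points and is constant on the leaves of $\alpha^{\la_j}$. It takes all real
values, being non-constant and affine near infinity. So it induces a diffeomorphism
$\Gamma_{\la_j}\to\R$, whose inverse we take as $\gamma_j$. In the same way $w^0$
induces $\chi$. We obtain a model over $Q=N$. Apply Proposition~\ref{compare} with
$U=\R^d$.
\end{proof}

Now let $N$ be positive, with coordinates $(x_1,x_d)$. A \emph{square} is a set
$\{|x_1|,|x_d|<r\}\subset N$.

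\begin{lemma}\label{model}
Any Cauchy data on a positive surface have a model over every square $Q$.
\end{lemma}

\begin{proof}
Take a square $Q'\supset\overline Q$. Take a smooth map $\Pi\colon N\to N$ which is
the identity on $Q'$ and is constant outside a compact set. Write
$p_j\,dx_j|_N=a_j\,dx_1+b_j\,dx_d$, and put
$\alpha_j=(a_j\circ\Pi)\,dx_1+(b_j\circ\Pi)\,dx_d$. Then
$\alpha_j\wedge\alpha_k$ is a positive multiple of $dx_1\wedge dx_d$ for $j<k$. So
these are plane data.

The forms $\alpha_1$ and $\alpha_d$ are multiples of $dx_1$ and $dx_d$. The other
$\alpha_j$, as well as $\alpha^\infty=\sum\alpha_j$, have both coefficients
positive. So $x_1$ and $x_d$ are monotone along each leaf of any of these forms, and
a leaf meets $Q'$ in a connected set. Hence on $Q'$ the function $x_j$ is a function
of $\psi_{\la_j}$, and $w^0$ is a function of $\psi_\infty$. These functions are
defined on open arcs of the contours and have no critical points. Restrict them to
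the images of $\overline Q$, which are compact arcs, and extend the restrictions to
diffeomorphisms of the whole contours onto $\R$.
\end{proof}

\begin{lemma}\label{shadow}
If $N$ is positive and $\mathcal B\subset\R^d$ is bounded, then the set
$N\cap(\mathcal B-\Osc)$ is bounded.
\end{lemma}

\begin{proof}
Let $|x_j|\le r$ on $\mathcal B$ for all $j$. For some $j<k<l$, a point of the set
satisfies $x_j\ge-r$, $x_l\ge-r$, $x_k\le r$, or the same inequalities with $x$
replaced by $-x$. Consider the first case; the second is symmetric. On $N$ we have
$x_k=\varphi(x_j,x_l)$, where $\varphi$ increases in both variables. It maps $\R$
onto $\R$ in each variable separately, because $(x_j,x_k)$ and $(x_k,x_l)$ are
bijections onto $\R^2$. So the inequalities $\varphi(x_j,-r)\le r$ and
$\varphi(-r,x_l)\le r$ bound $x_j$ and $x_l$ from above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cauchy} in case (a)]
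Let $\mathcal B$ be an open ball centered at a point of $N$. Let $K$ be the closure
of $N\cap(\mathcal B-\Osc)$. It is compact by Lemma~\ref{shadow}, and contains
$N\cap\mathcal B$. Take a model over a square $Q\supset K$, and denote its solution
by $W^Q$.

The set of $x\in\mathcal B$ with $\nu(D\times\{x\})\subset Q$ is open and contains
the center. Let $U$ be the component of the center in this set.
Proposition~\ref{compare}(2), applied to $w=W^Q$, gives $\nu(D\times U)\subset K$.
Since $K$ is a compact subset of $Q$, it follows that $U$ is closed in $\mathcal B$.
Thus $U=\mathcal B$.

By Proposition~\ref{compare}(2), every non-degenerate solution on $\R^d$ with the
given data on $Q$ equals $W^Q$ on $\mathcal B$. This proves uniqueness. It also
shows that $W^{Q'}=W^Q$ on $\mathcal B$ for every square $Q'\supset Q$. So, as the
squares grow, the solutions $W^Q$ stabilize on every ball. Their limit is the
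required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riemann}(2)]
Choose diffeomorphisms $\varphi_j$ of $\R$ onto the given intervals so that
$\tilde w=w(\varphi_1(x_1),\dots,\varphi_d(x_d))$ has positive first derivatives.
Consider the Cauchy data of $\tilde w$ on a positive plane. By the preceding proof,
$\tilde w$ has the form \eqref{formula} on any given ball. To return to $w$, replace
$\gamma_j$ by a diffeomorphism $\R\to\Gamma_{\la_j}$ which equals
$\gamma_j\circ\varphi_j^{-1}$ on a sufficiently large compact subinterval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Permute the variables and, if necessary, change the signs of $A,B,C,w$
simultaneously, so that $A,C<0<B$. Then $A=\la_2-\la_3$, $B=\la_3-\la_1$,
$C=\la_1-\la_2$ for some $\la_1<\la_2<\la_3$. In the coordinates
$(x_1,x_2,x_3)=(-x,y,-z)$ the data have $p_j>0$. The plane becomes $x_2=x_1+x_3$,
which is positive. Apply Theorem~\ref{cauchy}(a).
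\end{proof}

\section{Planes which are not positive}\label{sharp}

Let $d=3$ and put $(c_1,c_2,c_3)=(\la_3-\la_2,\la_1-\la_3,\la_2-\la_1)$. After a
translation, a plane $N$ is given by $\sum n_jx_j=0$. It is positive if and only if
the $n_j$ are non-zero and alternate in sign.

Put $r_j=n_j/(c_jp_j)$ and $y_j=c_j(\la-\la_j)/(\la+\I)$. The form $\Omega^\la|_N$
is a non-zero multiple of $\sum r_j|y_j|^2$ times an area form. As $\la$ runs
through $D$, the vectors $y$ and $\bar y$ run through all complex directions in the
plane $\sum y_j=0$. So the data are hyperbolic if and only if the Hermitian form
$\sum r_j|y_j|^2$ is definite on this plane, that is,
\begin{equation}\label{space}
r_1r_2+r_2r_3+r_3r_1>0 .
\end{equation}
Up to a non-zero factor, the left side is the principal symbol of \eqref{H} at the
conormal $n$. It has signature $(+,-,-)$. Thus \eqref{space} says that $N$ is
spacelike.

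\begin{proof}[Proof of Theorem~\ref{optimal}]
(1) Let $n_l=0$, and let $j,k$ be the other two indices. Then \eqref{space} says
that $c_j/n_j$ and $c_k/n_k$ are defined and have the same sign. This condition does
not involve $p$, so all data on $N$ are hyperbolic. Put $a_j=n_j$, $a_k=n_k$, and
define $a_l\ne0$ by $c_1/a_1+c_2/a_2+c_3/a_3=0$. Since $c_1+c_2+c_3=0$, direct
substitution shows that $x_1+x_2+x_3+F(a_1x_1+a_2x_2+a_3x_3)$ solves \eqref{H} for
every function $F$. Replacing $x_l$ by $\arctan x_l$, we get the solutions
\[
w=x_j+x_k+\arctan x_l+F(n_jx_j+n_kx_k+a_l\arctan x_l).
\]
They are non-degenerate if $F'$ is small. On $N$ the argument of $F$ stays in the
interval $|t|<|a_l|\pi/2$, while on $\R^3$ it takes all real values. So all $F$ with
small derivative which vanish on this interval give the same Cauchy data, and they
give different solutions.

(2) Now the $n_j$ are non-zero and do not alternate in sign. So for some real
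$\la_*$, and up to a common sign, they have the signs of $\la_*-\la_j$. Rescaling
the coordinates by positive constants, we may assume that $n_j=1/(\la_*-\la_j)$. For
$p\in\R^3$ put $\vartheta_p=\sum p_jn_j\,dx_j|_N$. The linear map
$p\mapsto\vartheta_p$ is onto $N^*$ and sends $(1,1,1)$ to $0$. Let $\Lambda$ be a
linear right inverse of it.

The vector $e$ with components $c_j(\la_*-\la_j)^2$ lies in $N$. The left side of
\eqref{space} equals $r_1r_2r_3\,\vartheta_p(e)$, and the sign of $r_1r_2r_3$ is the
same for all positive $p$. So we can choose linear coordinates $(s,u)$ on $N$, with
$\partial_u=\pm e$, in which hyperbolicity means $\vartheta_p(\partial_u)>0$.

Take a smooth function $a(s)\ge0$ supported in $1<|s|<2$, with integral $1$ over
each of the two intervals. Put
\[
F(s,u)=a(s)u^2\quad(s\le0),\qquad F(s,u)=-a(s)u^3\quad(s\ge0),
\]
and
\[
p=(1,1,1)+\delta\,\Lambda\Bigl(\frac{du-F\,ds}{\sqrt{1+F^2}}\Bigr).
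\]
For small $\delta>0$ all $p_j$ are positive, and $\vartheta_p$ is a positive multiple
of $du-F\,ds$. The form $\sum p_j\,dx_j|_N$ is uniformly close to the constant form
$\sum dx_j|_N$, which is non-zero because the $n_j$ are distinct. By the observation
preceding Corollary~\ref{backlund}, it is a positive multiple of $dw^0$ for some
function $w^0$. After multiplying $p$ by a positive function, we obtain hyperbolic
Cauchy data $(w^0,p)$.

Suppose that a non-degenerate solution on $\R^3$ has these data. By
Corollary~\ref{backlund}, the equation $du/ds=F$ then has a smooth first integral
$v(s,u)$ on $N$ with $v_u\ne0$ everywhere. For $t>0$, follow the trajectory through
$(0,1/t)$ to $s=-2$ and to $s=2$. This gives
\[
v\bigl(-2,(1+t)^{-1}\bigr)=v\bigl(2,(2+t^2)^{-1/2}\bigr).
\]
Both sides are smooth at $t=0$. Differentiating there gives $v_u(-2,1)=0$, a
contradiction.
\end{proof}

\begin{remark}
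In the last example the plane is spacelike everywhere, but not uniformly so. On a
plane which is not positive, we do not know whether all uniformly spacelike data,
with bounded derivatives but no decay, have a global solution.
\end{remark}

\end{document}
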